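\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\dem}{\noindent{\bf Proof : }}
\newcommand{\findem}{\hfill$\square$\medskip}
\newcommand{\mb}{\medskip\noindent}
\newcommand{\gb}{\bigskip\noindent}
\newcommand{\R}{\mathbb R}
\newcommand{\ind}{{\bf 1}}
\newcommand{\tn}{\widetilde\nabla}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title{A direct proof of the maximal inequality for dual Sobolev spaces $W^{-1,p}$.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
F.~Bernicot showed that, on a doubling Riemannian manifold satisfying Riesz inequalities and off-diagonal estimates for the heat semigroup and its gradient, the $W^{-1,p}$ norm is controlled by the $L^p$ norm of a maximal function. We give a direct proof. We solve $(I+\Delta)^{1/2}u=f$ on the manifold and on a ball by the Hahn-Banach theorem, and we compare the two solutions. The argument uses no Hardy space, no sharp maximal function and no kernel estimate for the Riesz transform. It also shows that the assumption on the gradient of the semigroup can be removed.
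\end{abstract}

\mb {\bf Key-words~:} Maximal inequalities, dual Sobolev spaces, Poisson semigroup.

\mb {\bf MSC~:} 46E35-42B25-58J35.

\tableofcontents

\gb
On a doubling space, the $L^p$ norm of a function can be recovered from its $L^s$ averages over balls when $s<p$. This is the content of the Hardy-Littlewood and Lebesgue theorems. In \cite{B}, F.~Bernicot studied the analogue for distributions of order $-1$ on a Riemannian manifold~:
\begin{equation}\label{eq:max}
\|f\|_{W^{-1,p}} \lesssim \left\| x\mapsto \sup_{Q\ni x}\ \frac{\|f\|_{W^{-1,s}(Q)}}{\mu(Q)^{1/s}} \right\|_{L^p} \lesssim \|f\|_{W^{-1,p}}.
\end{equation}
The supremum is denoted by $M_{S,s}f$. It is dominated by a second maximal function $M_{S,*,s}f$, built from the decompositions $f=\phi-\dv\psi$. The right inequality follows from the maximal theorem, and the difficulty lies in the left one. The main result of that paper is the following (all the notions are defined below).

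\begin{thm}[{\cite[Theorem 2.14]{B}}]\label{thm:B}
Let $M$ be a complete doubling Riemannian manifold and let $1<s<r'<\sigma$. Suppose that $(nhRR_r)$ and $(nhR_{s'})$ hold, that $(e^{-t\Delta})_{t>0}$ has $(L^{\sigma'}-L^{s'})$ off-diagonal estimates and that $(\sqrt t\,\nabla e^{-t\Delta})_{t>0}$ has $(L^{s'}-L^{s'})$ off-diagonal estimates. Then for every $s_0\geq s$ and every $f\in W^{-1,r'}$,
$$ \|f\|_{W^{-1,r'}}\lesssim \|M_{S,*,s_0}f\|_{L^{r'}}.$$
\end{thm}

\noindent Completeness is not listed in \cite{B}, but it has to be understood~: the statement is false without it (Remark \ref{rem:complete}). In the Euclidean space one obtains~:

\begin{thm}[{\cite[Theorem 0.1]{B}}]\label{thm:Rn}
On $\R^n$, (\ref{eq:max}) holds whenever $1<s<p<\infty$. Its left inequality holds for all $s,p\in(1,\infty)$.
\end{thm}

\mb Let $L=I+\Delta$. The proof in \cite{B} estimates a sharp maximal function of $L^{-1/2}f$ adapted to the heat semigroup. It imports a Fefferman-Stein inequality from the theory of abstract Hardy spaces \cite{BZ}, and it refers to \cite[Lemma 4.4]{A} for the off-diagonal decay of $L^{-1/2}(I-e^{-t\Delta})$ and of its gradient. Manifolds of finite measure need a modified argument, and a further good-$\lambda$ inequality is used to pass from $M_{S,*,s}$ to $M_{S,s}$. The theorem is applied in \cite{BB}. We know of no other proof.

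\gb From \cite{B} we keep the first step, which reduces the problem to an $L^p$ bound for a solution $u$ of $L^{1/2}u=f$. The rest is replaced by three observations.
\begin{itemize}
\item By the Hahn-Banach theorem, the Riesz inequality provides a solution $u_Q$ of the same equation \emph{in a ball $Q$}, with $\|u_Q\|_{L^s}\lesssim\|f\|_{W^{-1,s}(Q)}$.
\item The difference $v=u-u_Q$ satisfies $L^{1/2}v=0$ in $Q$. Hence $|e^{-|y|L^{1/2}}v|$ is subharmonic in $Q\times\R$, and $v$ lies in every $L^m$, $m<\infty$, on half of $Q$.
\item One Vitali covering of a level set turns this splitting of $u$ into an $L^p$ bound.
\end{itemize}
This gives the inequality directly for the smaller operator $M_{S,s}$, in finite and infinite measure alike, and with no assumption on $\nabla e^{-t\Delta}$ (Theorem \ref{thm:main}). Only textbook results are quoted in the proof.

\mb Each of these tools has a history. Comparison with local solutions on the balls covering a level set is the method of L.~Caffarelli and I.~Peral \cite{CP}, applied to Riesz transforms by Z.~Shen \cite{Sh}. The even reflection of the Poisson extension is classical, see \cite{CS}. The passage from heat semigroup bounds to Faber-Krahn inequalities goes back to A.~Grigor'yan \cite{G}, see also \cite{BCS}. Our interior estimate combines De Giorgi's truncation with an exponential weight in the manner of S.~Agmon \cite{Ag}. The contribution of this note is to apply them to (\ref{eq:max}), through the local solutions $u_Q$.

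\section{Preliminaries}

The manifold $M$ is complete and connected, compact or not, with distance $d$, measure $\mu$, gradient $\nabla$ and nonnegative Laplace-Beltrami operator $\Delta$. Functions are real valued, and $\|g\|_{W^{1,q}}:=\|\,|g|+|\nabla g|\,\|_{L^q}$. Balls are open, $r_Q$ is the radius of $Q$, and $\lambda Q$ is the concentric ball of radius $\lambda r_Q$. Implicit constants depend only on the exponents and on the constants in the hypotheses.

\subsection{Doubling and coverings}

We always assume the doubling property
\begin{equation}\tag{$D$}
\mu(2Q)\lesssim\mu(Q)\qquad\textrm{for every ball } Q,
\end{equation}
and we use the following standard facts (see \cite{CW}).
\begin{itemize}
\item There is $\nu>0$ such that $\mu(\lambda Q)\lesssim\lambda^\nu\mu(Q)$ for $\lambda\geq1$. For $0<\tau\leq 1$, a ball $Q$ is covered by $\lesssim\tau^{-\nu}$ balls of radius $\tau r_Q$, each of measure $\gtrsim\tau^\nu\mu(Q)$.
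\item (Vitali) Every finite family of balls contains disjoint balls $B_i$ such that the balls $3B_i$ cover its union.
\item The operator $M_{HL,s}h(x):=\sup_{Q\ni x}\mu(Q)^{-1/s}\|h\|_{L^s(Q)}$ is of weak type $(s,s)$, is bounded on $L^p$ for $p>s$, and satisfies $|h|\leq M_{HL,s}h$ almost everywhere.
\end{itemize}

\subsection{Heat and Poisson semigroups}

Let $P_y:=e^{-yL^{1/2}}$ for $y\geq0$. The subordination formula
$$P_y=\frac{y}{2\sqrt\pi}\int_0^\infty e^{-y^2/4t}\,e^{-t}\,e^{-t\Delta}\,\frac{dt}{t^{3/2}}\qquad(y>0)$$
shows that $P_y$ is symmetric, preserves positivity, and has norm at most $e^{-y}$ on every $L^q$, $1\leq q\leq\infty$. The semigroup is strongly continuous for $q<\infty$. Like every symmetric semigroup of contractions of all the spaces $L^q$, it satisfies Stein's maximal theorem (\cite[Chapter III]{St2}, see also \cite{Co})~:
\begin{equation}\label{eq:stein}
\|h^*\|_{L^q}\lesssim\|h\|_{L^q}\quad (1<q<\infty),\qquad\textrm{where } h^*:=\sup_{y\geq0}|P_yh|.
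\end{equation}
For $g\in C_0^\infty(M)$, the function $L^{1/2}g=\int_0^\infty P_yLg\,dy$ belongs to every $L^q$. So if $u\in L^s$ and $O$ is open, we may say that \emph{$L^{1/2}u=f$ in $O$} when
$$\langle u,L^{1/2}g\rangle=\langle f,g\rangle\qquad\textrm{for all } g\in C_0^\infty(O).$$

\begin{df}
For $1<q<\infty$, the non-homogeneous Riesz and reverse Riesz inequalities are the following estimates, for all $g\in C_0^\infty(M)$~:
\begin{align}
\|g\|_{W^{1,q}}&\lesssim\|L^{1/2}g\|_{L^q},\tag{$nhR_q$}\\
\|L^{1/2}g\|_{L^q}&\lesssim\|g\|_{W^{1,q}}.\tag{$nhRR_q$}
\end{align}
A family $(T_t)_{t>0}$ has $(L^a-L^b)$ off-diagonal estimates if there is $\gamma>0$ such that, for every ball $Q$, every $h$ vanishing outside $Q$ and every $j\geq0$,
$$\mu(2^jQ)^{-1/b}\,\|T_{r_Q^2}h\|_{L^b(S_j(Q))}\lesssim e^{-\gamma4^j}\mu(Q)^{-1/a}\|h\|_{L^a},$$
where $S_j(Q):=\{x:\ 2^j\leq1+d(x,Q)/r_Q<2^{j+1}\}$.
\end{df}

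\noindent We need only the following on-diagonal bound~: there exist $1\leq a<b<\infty$ such that, for every ball $Q$ and every $h$ vanishing outside $Q$,
\begin{equation}\tag{$U$}
\|e^{-r_Q^2\Delta}h\|_{L^b}\lesssim\mu(Q)^{1/b-1/a}\|h\|_{L^a}.
\end{equation}
It follows from $(L^a-L^b)$ off-diagonal estimates for $e^{-t\Delta}$ by summing over $j$, since $\mu(2^jQ)\lesssim2^{j\nu}\mu(Q)$. It is used only through the next lemma.

\subsection{Faber-Krahn inequality}

\begin{lem}\label{lem:FK}
Under $(D)$ and $(U)$, there are $\alpha>0$ and $\varepsilon_0\in(0,1]$ with the following property. Let $Q$ be a ball, $0<\varepsilon\leq\varepsilon_0$, and let $\phi$ be a Lipschitz function vanishing outside a set $E\subset Q$ with $\mu(E)\leq\varepsilon\mu(Q)$. Then
$$\|\phi\|_{L^2}\lesssim\varepsilon^\alpha r_Q\|\nabla\phi\|_{L^2}.$$
\end{lem}

\dem Let $0<\tau\leq1$, $H=e^{-(\tau r_Q)^2\Delta}$ and $\beta=1/a-1/b>0$. Cover $Q$ by balls $Q_j$ of radius $\tau r_Q$ as above, and split $E$ into disjoint sets $E_j\subset Q_j$. By $(U)$ and H\"older's inequality,
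$$\|H(\ind_Eh)\|_{L^b}\lesssim\sum_j\left(\frac{\mu(E_j)}{\mu(Q_j)}\right)^{\beta}\|h\|_{L^b}\lesssim\tau^{-\nu(1+\beta)}\varepsilon^\beta\|h\|_{L^b}.$$
Take $\tau=C\varepsilon^\alpha$, with $\alpha=\beta/(\nu+\nu\beta)$ and $C$ large. This is allowed if $\varepsilon_0$ is small. Then the symmetric operator $\ind_EH\ind_E$ has norm at most $1/2$ on $L^b$, hence on $L^{b'}$, hence on $L^2$ by interpolation. Since $1-e^{-\xi}\leq\xi$, the spectral theorem gives
$$\tfrac12\|\phi\|_{L^2}^2\leq\langle\phi-H\phi,\phi\rangle\leq(\tau r_Q)^2\|\nabla\phi\|_{L^2}^2 .$$
\findem

\section{The maximal inequality for dual Sobolev spaces}

\subsection{The maximal operators and the main result.}

\begin{df}
For a distribution $f$, an open set $O\subset M$ and $1<s<\infty$, let
$$\|f\|_{W^{-1,s}(O)}:=\sup\left\{|\langle f,g\rangle|:\ g\in C_0^\infty(O),\ \|g\|_{W^{1,s'}}\leq1\right\}.$$
We omit $O$ when $O=M$. The two maximal operators of \cite{B} are
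$$M_{S,s}f(x):=\sup_{Q\ni x}\frac{\|f\|_{W^{-1,s}(Q)}}{\mu(Q)^{1/s}},\qquad
M_{S,*,s}f(x):=\inf_{f=\phi-\dv\psi}M_{HL,s}(|\phi|+|\psi|)(x).$$
\end{df}

\noindent By H\"older's inequality, both increase with $s$, and $M_{S,s}f\leq M_{S,*,s}f$. Moreover $\|f\|_{W^{-1,s}(Q)}\leq\|M_{S,s}f\|_{L^s(Q)}$ for every ball. Exhausting $M$ by balls, we get
\begin{equation}\label{eq:easy}
\|f\|_{W^{-1,s}}\leq\|M_{S,s}f\|_{L^s}.
\end{equation}

\begin{thm}\label{thm:main}
Let $1<s<p<\infty$, and assume $(D)$, $(U)$, $(nhR_{s'})$ and $(nhRR_{p'})$. Then every distribution $f$ satisfies
$$\|f\|_{W^{-1,p}}\lesssim\|M_{S,s}f\|_{L^p}.$$
\end{thm}

\noindent These hypotheses are in force until the end of the section.

\subsection{Local solutions of $L^{1/2}u=f$.}

\begin{lem}\label{lem:HB}
Let $O$ be an open set with $\|f\|_{W^{-1,s}(O)}<\infty$. There is $u_O\in L^s(M)$ such that
$$L^{1/2}u_O=f\ \textrm{ in } O\qquad\textrm{and}\qquad\|u_O\|_{L^s}\lesssim\|f\|_{W^{-1,s}(O)}.$$
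\end{lem}

\dem By $(nhR_{s'})$, we have $|\langle f,g\rangle|\lesssim\|f\|_{W^{-1,s}(O)}\|L^{1/2}g\|_{L^{s'}}$ for $g\in C_0^\infty(O)$. So $L^{1/2}g\mapsto\langle f,g\rangle$ is a well defined bounded linear form on a subspace of $L^{s'}(M)$. Extend it by the Hahn-Banach theorem, and let $u_O$ represent the extension. \findem

\noindent The difference of two solutions is controlled by the following interior estimate.

\begin{prop}\label{prop:int}
Let $Q$ be a ball, and let $v\in L^s(M)$ satisfy $L^{1/2}v=0$ in $2Q$. Then for every $m\in[1,\infty)$,
$$\mu(Q)^{-1/m}\|v\|_{L^m(Q)}\lesssim\sup_{y\geq0}\ \mu(2Q)^{-1/s}\|P_yv\|_{L^s(2Q)}.$$
\end{prop}

\dem By homogeneity, we assume that the right-hand side is at most $1$. Write $\rho=r_Q$, and let $\tn$ and $\widetilde\Delta=\Delta-\partial_y^2$ be the gradient and the Laplacian of $M\times\R$.

\mb\emph{Reflection.} Put $V(\cdot,y)=P_{|y|}v$ for $y\in\R$. For $g\in C_0^\infty(2Q)$ and $y\geq0$, Taylor's formula reads
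$$P_yg=g-yL^{1/2}g+\int_0^y(y-t)P_tLg\,dt.$$
When we pair it with $v$, the term linear in $y$ vanishes. So the even function $y\mapsto\langle V(\cdot,y),g\rangle$ is of class $C^2$ on $\R$, with second derivative $\langle V(\cdot,y),Lg\rangle$. This means that $\widetilde\Delta V+V=0$ in $2Q\times\R$, in the sense of distributions. By Weyl's lemma, $V$ is smooth there. As $y\mapsto P_{|y|}v$ is continuous in $L^s$, the smooth version agrees with $P_{|y|}v$ on each slice.

(In $\R^n$ the proof ends here, by the mean value inequality for the subharmonic function $|V|$.)

\mb\emph{Truncation.} Let $z=|V|^{s/2}$, so that $\int_{2Q}z(\cdot,y)^2\,d\mu\leq\mu(2Q)$ for every $y$. Where $V\neq0$, the chain rule gives
$$\widetilde\Delta z\leq\theta\,|\tn z|^2/z,\qquad\theta:=(2/s-1)_+<1.$$
For $k\geq\varepsilon_0^{-1/2}$, let $w=(z-k)_+$. This function is locally Lipschitz and supported in $\{V\neq 0\}$. Let $\eta$ be Lipschitz with compact support in $\Sigma:=2Q\times(-\rho,\rho)$. Multiplying the last inequality by $\eta^2w$, integrating by parts and using $w\leq z$, we obtain
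$$(1-\theta)\int_\Sigma\eta^2|\tn w|^2\leq2\int_\Sigma|\eta\tn w|\,|w\tn\eta|.$$
Hence, with norms taken in $L^2(\Sigma)$,
\begin{equation}\label{eq:cacc}
X:=\|\tn(\eta w)\|_2\lesssim\|w\tn\eta\|_2.
\end{equation}
By Chebyshev's inequality, each slice $w(\cdot,y)$ vanishes in $2Q$ outside a set of measure at most $k^{-2}\mu(2Q)$. Lemma \ref{lem:FK}, applied on each slice, gives
\begin{equation}\label{eq:slice}
\|\eta w\|_2\lesssim k^{-2\alpha}\rho\,X.
\end{equation}

\mb\emph{Choice of $\eta$.} For $\kappa>0$, take
$$\eta=e^{\kappa\zeta}-1,\qquad\zeta=\Big(1-\frac2\rho\dist(\,\cdot\,,Q\times\{0\})\Big)_+.$$
Its support is compact in $\Sigma$ because $M$ is complete, and $|\tn\eta|\leq2\kappa\rho^{-1}(\eta+1)$. Since $\|w\|_2^2\leq2\rho\,\mu(2Q)$, (\ref{eq:cacc}) and (\ref{eq:slice}) yield
$$X\leq C\kappa k^{-2\alpha}X+C\kappa\left(\mu(Q)/\rho\right)^{1/2},$$
with $C$ independent of $k$ and $\kappa$. For $\kappa=k^{2\alpha}/(2C)$, the first term is absorbed, and $\rho X^2\lesssim\kappa^2\mu(Q)$. Now $\eta=e^\kappa-1$ on $Q\times\{0\}$ and $\eta=0$ at $y=\rho$. Integrating $\partial_y(\eta w)$ over $(0,\rho)$, we find
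$$(e^\kappa-1)^2\int_Q\big(|v|^{s/2}-k\big)_+^2\,d\mu\leq\rho X^2\lesssim\kappa^2\mu(Q).$$
Therefore
$$\frac{\mu(\{x\in Q:\ |v(x)|^{s/2}>k+1\})}{\mu(Q)}\lesssim\frac{\kappa^2}{(e^\kappa-1)^2},$$
which decays faster than any power of $k$. Thus $\int_Q|v|^m\,d\mu\lesssim\mu(Q)$. \findem

\subsection{Proof of Theorem \ref{thm:main}.}

\emph{Reduction.} Suppose that $M_{S,s}f\in L^p$. Given a test function $g$, completeness provides $\chi\in C_0^\infty(M)$, equal to $1$ on the support of $g$, with $|\chi|\leq1$ and $|\nabla\chi|\leq1$. Then $\langle\chi f,g\rangle=\langle f,g\rangle$ and $M_{S,s}(\chi f)\leq2M_{S,s}f$. Also $\|\chi f\|_{W^{-1,s}}\leq2\|f\|_{W^{-1,s}(Q)}<\infty$ for a ball $Q$ containing the support of $\chi$. So we may assume that $f\in W^{-1,s}$.

Let $G=M_{S,s}f$, and let $u=u_M\in L^s$ be given by Lemma \ref{lem:HB}. By $(nhRR_{p'})$,
$$|\langle f,g\rangle|=|\langle u,L^{1/2}g\rangle|\lesssim\|u\|_{L^p}\|g\|_{W^{1,p'}}.$$
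It remains to prove that $\|u\|_{L^p}\lesssim\|G\|_{L^p}$.

\mb\emph{Level sets.} Let $m=p+1$ and $K\geq2$, and define $\delta\in(0,1)$ by $\delta^s=K^{s-m}$. For $\lambda>0$, put
$$\Phi(\lambda)=\int_M(|u|-\lambda)_+^s\,d\mu .$$
We claim that, with a constant independent of $K$ and $\lambda$,
\begin{equation}\label{eq:level}
\Phi(K\lambda)\lesssim\delta^s\Phi(\lambda)+\int_{\{G>\delta\lambda\}}G^s\,d\mu.
\end{equation}
The set
$$\Omega=\{M_{HL,s}(u^*)>2\lambda\}\cup\{G>\delta\lambda\}$$
is open, and it contains $\{|u|>K\lambda\}$ up to a null set. Since $u^*\leq\lambda+\big((|u|-\lambda)_+\big)^*$, the weak type of $M_{HL,s}$ and (\ref{eq:stein}) give
\begin{equation}\label{eq:omega}
\delta^s\lambda^s\mu(\Omega)\lesssim\delta^s\Phi(\lambda)+\int_{\{G>\delta\lambda\}}G^s\,d\mu .
\end{equation}
If $\Omega=M$, then Lemma \ref{lem:HB} and (\ref{eq:easy}) give
$$\Phi(K\lambda)\leq\|u\|_{L^s}^s\lesssim\int_MG^s\,d\mu\leq\delta^s\lambda^s\mu(\Omega)+\int_{\{G>\delta\lambda\}}G^s\,d\mu,$$
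and (\ref{eq:level}) follows from (\ref{eq:omega}).

Otherwise, consider any ball $Q$ which meets $\Omega^c$, and write $u=u_{2Q}+v$. Then $L^{1/2}v=0$ in $2Q$. As $2Q$ contains a point of $\Omega^c$,
$$\|u_{2Q}\|_{L^s}\lesssim\delta\lambda\,\mu(Q)^{1/s},\qquad
\|P_yv\|_{L^s(2Q)}\leq\|u^*\|_{L^s(2Q)}+\|u_{2Q}\|_{L^s}\lesssim\lambda\,\mu(Q)^{1/s}.$$
Proposition \ref{prop:int} gives $\int_Q|v|^m\,d\mu\lesssim\lambda^m\mu(Q)$, and so
\begin{equation}\label{eq:ball}
\int_Q(|u|-K\lambda)_+^s\,d\mu\lesssim\|u_{2Q}\|_{L^s}^s+(K\lambda)^{s-m}\int_Q|v|^m\,d\mu\lesssim\delta^s\lambda^s\mu(Q).
\end{equation}
Cover a compact set $E\subset\Omega$ by finitely many balls with centre $x\in E$ and radius $d(x,\Omega^c)$. Vitali's lemma selects disjoint balls $B_i\subset\Omega$ such that the $3B_i$ cover $E$, and each $3B_i$ meets $\Omega^c$. We sum (\ref{eq:ball}) over $Q=3B_i$ and let $E$ increase to $\Omega$. This gives $\Phi(K\lambda)\lesssim\delta^s\lambda^s\mu(\Omega)$, and (\ref{eq:level}) follows again from (\ref{eq:omega}).

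\mb\emph{Integration.} Let $J(T)=\int_0^T\lambda^{p-s-1}\Phi(\lambda)\,d\lambda$. It is finite, because $p>s$ and $\Phi\leq\|u\|_{L^s}^s$. Multiply (\ref{eq:level}) by $\lambda^{p-s-1}$ and integrate over $(0,T)$~:
$$K^{s-p}J(T)\leq K^{s-p}J(KT)\leq CK^{s-p-1}J(T)+C\delta^{s-p}\|G\|_{L^p}^p,$$
with $C$ independent of $K$ and $T$. Fixing $K=\max(2,2C)$, we get $J(T)\lesssim\|G\|_{L^p}^p$. By Fubini's theorem, $J(T)$ tends to a positive multiple of $\|u\|_{L^p}^p$ as $T\to\infty$. This proves the theorem. \findem

\section{Consequences of the main result.}

{\bf Proof of Theorem \ref{thm:B} : } The off-diagonal estimates for $e^{-t\Delta}$ give $(U)$ with $a=\sigma'<b=s'$. Apply Theorem \ref{thm:main} with $p=r'$, and use $M_{S,s}f\leq M_{S,*,s}f\leq M_{S,*,s_0}f$. \findem

\begin{cor2}
\end{cor2}
\begin{prop}\label{prop:equiv}
Under the hypotheses of Theorem \ref{thm:main},
$$\|f\|_{W^{-1,p}}\simeq\|M_{S,s}f\|_{L^p}\simeq\|M_{S,*,s}f\|_{L^p}.$$
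\end{prop}

\dem By the Hahn-Banach theorem, every $f\in W^{-1,p}$ can be written as $\phi-\dv\psi$ with $\|\,|\phi|+|\psi|\,\|_{L^p}\lesssim\|f\|_{W^{-1,p}}$. Since $M_{HL,s}$ is bounded on $L^p$, we get $\|M_{S,*,s}f\|_{L^p}\lesssim\|f\|_{W^{-1,p}}$. Theorem \ref{thm:main} and $M_{S,s}f\leq M_{S,*,s}f$ close the chain. \findem

\noindent{\bf Proof of Theorem \ref{thm:Rn} : } In $\R^n$, $(U)$ is Young's inequality for the Gaussian kernel. The inequalities $(nhR_q)$ and $(nhRR_q)$ hold for all $q\in(1,\infty)$ by Calder\'on's theorem on Bessel potentials \cite[Chapter V, Theorem 3]{St1}. So Proposition \ref{prop:equiv} applies when $s<p$. The left inequality of (\ref{eq:max}) extends to $s\geq p$ because $M_{S,s}f$ increases with $s$. \findem

\noindent The right inequality cannot be extended in this way, since $M_{S,s}f(x)\geq c_f|x|^{-n/s}$ at infinity, with $c_f>0$, when $f\neq0$.

\begin{rem}
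The interpolation theorem \cite[Theorem 3.3]{B} takes the conclusion of Theorem \ref{thm:B} as its hypothesis. It can therefore be combined with Theorem \ref{thm:main}, with no assumption on $\nabla e^{-t\Delta}$. We do not revisit its proof.
\end{rem}

\begin{rem}\label{rem:complete}
Theorem \ref{thm:B} fails on incomplete manifolds. Take $M=\R^4\setminus\{0\}$, $r=4$, $1<s<4/3$ and $\sigma=2$. The space $C_0^\infty(M)$ is dense in $W^{1,2}(\R^4)$ and in $W^{1,4}(\R^4)$. So the heat semigroup and the $W^{-1,4/3}$ norm are those of $\R^4$, and all the hypotheses except completeness hold.

Let $\varphi\in C_0^\infty(M)$ be radial, with integral $1$. On $M$, the equation $-\dv\psi=\varphi$ has a bounded radial solution, vanishing near $0$. It has another radial solution, which has bounded support and is $O(|x|^{-3})$, hence lies in $L^s$. Use the first near the origin and the second far from it. After scaling, the functions $f_\varepsilon=\varepsilon^{-4}\varphi(\cdot/\varepsilon)$ satisfy
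$$M_{S,*,s}f_\varepsilon(x)\lesssim\varepsilon^{-3}(1+|x|/\varepsilon)^{-4/s},$$
which is bounded in $L^{4/3}$ uniformly in $\varepsilon$. But $\|f_\varepsilon\|_{W^{-1,4/3}}$ is unbounded as $\varepsilon\to0$, because $f_\varepsilon$ tends to the Dirac mass, which does not belong to $W^{-1,4/3}(\R^4)$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Ag}
S.~Agmon.
\newblock {\em Lectures on exponential decay of solutions of second-order elliptic equations}.
\newblock Mathematical Notes 29, Princeton University Press, 1982.

\bibitem{A}
P.~Auscher.
\newblock On necessary and sufficient conditions for $L^p$ estimates of Riesz transforms associated to elliptic operators on $\R^n$ and related estimates.
\newblock {\em Mem. Amer. Math. Soc.} \textbf{186}, no.~871, 2007.

\bibitem{BB}
N.~Badr and F.~Bernicot.
\newblock Abstract Hardy-Sobolev spaces and interpolation.
\newblock arXiv:0901.0518.

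\bibitem{B}
F.~Bernicot.
\newblock Maximal inequalities for dual Sobolev spaces $W^{-1,p}$ and applications to interpolation.
\newblock arXiv:0812.3075, 2008.

\bibitem{BZ}
F.~Bernicot and J.~Zhao.
\newblock New abstract Hardy spaces.
\newblock {\em J. Funct. Anal.} \textbf{255}, pages 1761--1796, 2008.

\bibitem{BCS}
S.~Boutayeb, T.~Coulhon and A.~Sikora.
\newblock A new approach to pointwise heat kernel upper bounds on doubling metric measure spaces.
\newblock {\em Adv. Math.} \textbf{270}, pages 302--374, 2015.

\bibitem{CP}
L.~Caffarelli and I.~Peral.
\newblock On $W^{1,p}$ estimates for elliptic equations in divergence form.
\newblock {\em Comm. Pure Appl. Math.} \textbf{51}, pages 1--21, 1998.

\bibitem{CS}
L.~Caffarelli and L.~Silvestre.
\newblock An extension problem related to the fractional Laplacian.
\newblock {\em Comm. Partial Differential Equations} \textbf{32}, pages 1245--1260, 2007.

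\bibitem{CW}
R.~Coifman and G.~Weiss.
\newblock {\em Analyse harmonique non-commutative sur certains espaces homog\`enes}.
\newblock Lecture Notes in Math. 242, Springer, 1971.

\bibitem{Co}
M.~Cowling.
\newblock Harmonic analysis on semigroups.
\newblock {\em Ann. of Math.} \textbf{117}, pages 267--283, 1983.

\bibitem{G}
A.~Grigor'yan.
\newblock Heat kernel upper bounds on a complete non-compact manifold.
\newblock {\em Rev. Mat. Iberoamericana} \textbf{10}, pages 395--452, 1994.

\bibitem{Sh}
Z.~Shen.
\newblock Bounds of Riesz transforms on $L^p$ spaces for second order elliptic operators.
\newblock {\em Ann. Inst. Fourier} \textbf{55}, pages 173--197, 2005.

\bibitem{St1}
E.~M. Stein.
\newblock {\em Singular integrals and differentiability properties of functions}.
\newblock Princeton University Press, 1970.

\bibitem{St2}
E.~M. Stein.
\newblock {\em Topics in harmonic analysis related to the Littlewood-Paley theory}.
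\newblock Annals of Mathematics Studies 63, Princeton University Press, 1970.

\end{thebibliography}

\end{document}
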